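\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Non-analyticity of Toom's model at zero noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the stable phases of Toom's north-east-center automaton are given by a convergent expansion around the noiseless rule, and we show that they are not. For the usual noise, symmetric or with any non-degenerate bias, the space-time correlations admit no holomorphic extension with the bounds that a cluster expansion would provide. For almost every bias, the same holds for the invariant measure. When the error probabilities may depend on the neighbourhood, the density has an asymptotic series which diverges factorially in almost every direction. For Stavskaya's rule and the cooperative branching rule, the series of the density diverges under the usual noise for almost every bias.
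\end{abstract}

\section{Introduction}

We consider small random perturbations of monotone cellular automata. Let $U\subset\Z^d$ be finite and let $\varphi:\{0,1\}^U\to\{0,1\}$ be non-decreasing and non-constant. This \emph{rule} acts on configurations $\eta\in\{0,1\}^{\Z^d}$ by $(\Phi\eta)_x=\varphi((\eta_{x+y})_{y\in U})$. Sites in state $1$ are called \emph{occupied}, and we identify a configuration with its set of occupied sites. The rule is an \emph{eroder} if every finite configuration becomes empty after finitely many applications of $\Phi$. The main example is \emph{Toom's rule} on $\Z^2$, where each site follows the majority among itself and its eastern and northern neighbours:
\[
(\Phi\eta)_{x,y}=\operatorname{maj}(\eta_{x,y},\eta_{x+1,y},\eta_{x,y+1}).
\]

A \emph{noise} is a family $\pi=(\pi_u)_{u\in\{0,1\}^U}$ of probabilities. At each time step, independently of everything else, a site which sees the pattern $u$ takes the state $1-\varphi(u)$ with probability $\pi_u$, and the state $\varphi(u)$ otherwise. The \emph{standard noise} has $\pi_u=p$ when $\varphi(u)=0$ and $\pi_u=q$ when $\varphi(u)=1$. We then write
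\[
p=b\eps,\qquad q=(1-b)\eps,
\]
and call $b\in[0,1]$ the \emph{bias}. Symmetric noise corresponds to $b=1/2$.

Toom \cite{Toom} proved that an eroder started from the empty configuration keeps a low density forever when the noise is small. Since the majority rule treats the two states alike, it has two phases for every small noise. Coexistence thus holds on an open set of parameters, in contrast with the Ising model \cite{BG,LMS}. Starting from the empty configuration in the remote past gives a stationary process $X=(X_z)_{z\in\Z^d\times\Z}$. For a finite set $A$ of space-time points, put
\[
m_A(\pi)=\Proba(X_z=1\text{ for all }z\in A).
\]
As we check in Proposition \ref{prop:stat}, there are homogeneous polynomials $P_{A,k}$ of degree $k$ such that, for every $n$,
\begin{equation}\label{eq:expansion}
m_A(\pi)=\sum_{k<n}P_{A,k}(\pi)+O(|\pi|^n)\qquad\text{as }|\pi|:=\max_u\pi_u\to0.
\end{equation}
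When $A$ is a single point, $m_A$ is the \emph{density} $\rho$, and we write $P_k$ for $P_{A,k}$.

This article is about the convergence of \eqref{eq:expansion}. In equilibrium, the pure phases of the low-temperature Ising model are given by a convergent cluster expansion \cite[Chapter 5]{FV}. Such an expansion continues all correlations to a common complex disc, with a bound exponential in the number of sites. Accordingly, for the standard noise with bias $b$, we say that the process $X$ is \emph{analytic at zero noise} if there are $\delta>0$ and $C<\infty$ such that, for all finite $A$,
\begin{equation}\label{eq:analytic}
\eps\mapsto m_A\text{ extends holomorphically from $[0,\delta)$ to }\{|\eps|<\delta\},\text{ with modulus at most }C^{|A|}.
\end{equation}
We say that \emph{the invariant measure is analytic at zero noise} if this holds for all finite $A\subset\Z^d\times\{0\}$.

For Stavskaya's rule $(\Phi\eta)_x=\eta_x\eta_{x+1}$ with bias $b=1$, Vasil'ev \cite{Vas} showed in 1970 that the invariant measure depends analytically on the noise. Berezner, Krutina and Malyshev \cite{BKM} built a cluster expansion for a class of eroders which contains Stavskaya's rule but not Toom's. De Maere and Ponselet \cite{MP} proved exponential decay of correlations for Toom's rule by another method, and noted that Toom's graphs do not seem suited to that expansion. More recently, Rakovszky, Gopalakrishnan and von Keyserlingk \cite{RGK} proposed a definition of stable non-equilibrium phases. They list the analyticity of local expectations among its consequences, and argue heuristically that Toom's rule satisfies it. In the negative direction, Fern\'andez and Toom \cite{FT} showed that the invariant measure is not Gibbsian when the noise is one-sided. To our knowledge, whether the low-noise expansion of Toom's model converges has remained undecided.

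Our first result gives a negative answer for the standard noise. It covers all biases except $b=0$, for which $X$ vanishes identically.

\begin{theorem}\label{thm:process}
For Toom's rule with standard noise of any bias $b\in(0,1]$, the process $X$ is not analytic at zero noise.
\end{theorem}

The proof compares the configurations at two distant times. The failure is also visible at a single time.

\begin{theorem}\label{thm:measure}
For Toom's rule with standard noise and Lebesgue-almost every bias, the invariant measure is not analytic at zero noise.
\end{theorem}

These two statements involve larger and larger sets $A$. If all eight error probabilities are allowed to vary, as they are in Toom's stability theorem, a single site suffices.

\begin{theorem}\label{thm:density}
For Toom's rule and Lebesgue-almost every $v\in[0,1]^8$,
\[
\limsup_{k\to\infty}\frac{\log|P_k(v)|}{k\log k}\geq1.
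\]
In particular, the asymptotic series of $\eps\mapsto\rho(\eps v)$ has radius of convergence zero.
\end{theorem}

For rules that never occupy an empty site, we obtain the divergence of the density under the standard noise.

\begin{theorem}\label{thm:freezing}
Let $\varphi$ be an eroder on $\Z^d$ such that $\Phi\eta\subset\eta$ for all $\eta$, and such that $0\in\Phi\{0,y\}$ for some $y\neq0$. For the standard noise and Lebesgue-almost every bias, the asymptotic series of the density in powers of $\eps$ has radius of convergence zero.
\end{theorem}

Theorem \ref{thm:freezing} applies to the rule $\eta_{x,y}\wedge(\eta_{x+1,y}\vee\eta_{x,y+1})$, which is the cooperative branching rule of \cite{SST} with the two states exchanged. It also applies to Stavskaya's rule, so the bias treated by Vasil'ev is an exceptional one.

The source of the singularity is the following. A horizontal segment of $n$ occupied sites costs $n$ errors. While it is eroded it sweeps about $n^2/2$ space-time points, and one further error at any of them changes its fate. This is a dynamical form of the droplet mechanism \cite{Fisher}, which was made rigorous by Kunz and Souillard \cite{KS} for percolation and by Isakov \cite{Isakov} for the Ising model. For Stavskaya's rule at fixed $p$, it is the oriented version of the singularity in \cite{KS}. In the Ising model the singular parameter is the magnetic field, which destroys coexistence. In Toom's model the singularity appears along directions in which the two phases keep coexisting. The difficulty is to exclude cancellations between droplets, which do occur in Vasil'ev's case.

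\begin{remark}
Two questions are not settled here. The standard noises form a null set of directions in Theorem \ref{thm:density}, so we do not prove that the series of the \emph{density} diverges for Toom's rule with standard noise. We also make no claim about analyticity around a strictly positive noise.
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:stat} constructs the stationary process, proves \eqref{eq:expansion} and collects three analytic lemmas. Section \ref{sec:density} deals with the density and contains the proofs of Theorems \ref{thm:density} and \ref{thm:freezing}. Section \ref{sec:standard} treats Toom's rule with standard noise and proves Theorems \ref{thm:process} and \ref{thm:measure}.

\section{The stationary process and its low-noise expansion}\label{sec:stat}

In this section $\varphi$ is any eroder. The \emph{predecessors} of a point $(x,t)$ are the points $(x+y,t-1)$ with $y\in U$. A \emph{path} is a sequence of points in which each term is a predecessor of the previous one. The \emph{cone} of a set is the union of the paths starting from it. Balls in $\Z^d\times\Z$ are taken for the supremum norm.

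\subsection{Toom's estimate on thin sets}

Given a set $E$ of space-time points, start from the empty configuration at time $-s$, occupy the points of $E$, and apply $\varphi$ at all other points. The result is non-decreasing in $s$. We denote its limit by $Y^E$. We use Toom's Peierls argument in the following form.

\begin{theorem}[\cite{Toom}; see properties (P1) and (P2) in \cite{MP}]\label{thm:toom}
There are a constant $K\geq1$ and families $\mathcal S_k$, $k\geq1$, with the following properties. The family $\mathcal S_k$ consists of at most $K^k$ sets, each made of $k$ points of the ball of radius $Kk$ around the origin. For all $E$ and $z$, if $Y^E_z=1$, then $z+S\subset E$ for some $k\geq1$ and some $S\in\mathcal S_k$.
\end{theorem}

A finite set $W$ is \emph{$\kappa$-thin} if every ball of radius $R\geq1$ contains at most $\kappa R$ points of $W$. The next lemma selects disjoint Toom graphs, as is done along paths in \cite{MP}.

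\begin{lemma}\label{lem:thin}
Suppose that the points belong to $E$ independently, each with probability at most $\alpha\leq1/(2K)$. If $W$ is $\kappa$-thin, then
\[
\Proba(Y^E=1\text{ on }W)\leq\big(2(2K\alpha)^{1/(2K\kappa)}\big)^{|W|}.
\]
\end{lemma}

\begin{proof}
On this event, Theorem \ref{thm:toom} attaches to each $w\in W$ a set of $k_w$ points of $E$ in the ball of radius $Kk_w$ around $w$. Go through $W$ in order of decreasing $k_w$, and keep a point if its ball is disjoint from the balls already kept. Let $W'$ be the set of kept points. Each point of $W$ is within distance $2Kk_w$ of some $w\in W'$, so $\sum_{w\in W'}k_w\geq|W|/(2K\kappa)$. The sets attached to the points of $W'$ are disjoint. By a union bound, the probability is at most
\[
\sum_{W'\subset W}\ \sum_{(k_w):\,\sum k_w\geq|W|/(2K\kappa)}\ \prod_{w\in W'}(K\alpha)^{k_w}
\leq(2K\alpha)^{|W|/(2K\kappa)}\sum_{W'\subset W}\Big(\sum_{k\geq1}2^{-k}\Big)^{|W'|}.
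\]
The last sum equals $2^{|W|}$.
\end{proof}

\subsection{Construction from the past}

Let $(V_z)$ be independent and uniform on $[0,1]$. Let $X^{(s)}$ vanish at times $t\leq-s$. At a later point $z$ whose predecessors show the pattern $u$, set $X^{(s)}_z=1-\varphi(u)$ if $V_z<\pi_u$, and $X^{(s)}_z=\varphi(u)$ otherwise. The probability $m_A^{(s)}$ that $X^{(s)}=1$ on $A$ is a polynomial in $\pi$.

\begin{proposition}\label{prop:stat}
For $|\pi|$ small enough, $X^{(s)}$ converges almost surely at every point to a stationary process $X$. For all $A$ and $k$, the homogeneous part of degree $k$ of $m_A^{(s)}$ does not depend on $s$ once $s$ is large. If $P_{A,k}$ denotes this part, then \eqref{eq:expansion} holds.
\end{proposition}

\begin{proof}
With $E=\{z:V_z<|\pi|\}$, monotonicity of $\varphi$ gives $X^{(s)}\leq Y^E$ for all $s$. Suppose that $X^{(s)}$ and $X^{(s')}$, with $s'>s$, differ at a point $z$ of time $t>-s$. Then they differ at a predecessor of $z$. Iterating, we find a path of $t+s$ points starting at $z$ on which $Y^E=1$.

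There are at most $|U|^{t+s}$ such paths, and each is $3$-thin. By Lemma \ref{lem:thin} there is $c>0$ such that, for small $|\pi|$,
\[
\Proba\big(X^{(s')}_z\neq X^{(s)}_z\text{ for some }s'>s\big)\leq|\pi|^{c(t+s)}.
\]
This proves the convergence, and the limit is stationary by construction. Given $A$ and $n$, it also shows that $m_A-m_A^{(s)}=O(|\pi|^n)$ for all large $s$. The other two assertions follow.
\end{proof}

For the standard noise we use another construction of the same law. Each point carries a \emph{birth} with probability $p$ and a \emph{death} with probability $1-r$, all these marks being independent, where
\begin{equation}\label{eq:r}
q=(1-p)(1-r).
\end{equation}
A point is occupied if it carries a birth, or if $\varphi$ returns $1$ there and it carries no death. We say that a finite set $S$ of births \emph{produces} $A$ if $Y^S=1$ on $A$.

Let $h_S(r)$ be the probability that $A$ is occupied when the set of births is $S$ and the deaths are random. It vanishes identically unless $S$ produces $A$. If $\Lambda$ is the part of the cone of $A$ at times $t>-s$, then
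\begin{equation}\label{eq:births}
m_A^{(s)}=\sum_{S\subset\Lambda}p^{|S|}(1-p)^{|\Lambda|-|S|}\,h_S(r).
\end{equation}

\subsection{Three analytic lemmas}

The first lemma is the two-constants theorem in a slit disc \cite[Section 4.3]{Ransford}.

\begin{lemma}\label{lem:two}
For every compact interval $I\subset(-1,1)\setminus\{0\}$ of positive length there is $\theta>0$ with the following property. If $g$ is holomorphic in the unit disc and bounded there by $H\geq1$, then $|g(0)|\leq H\,(\max_I|g|)^\theta$.
\end{lemma}

For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients.

\begin{lemma}\label{lem:ae}
Let $R_j$ be real polynomials on $\R^D$ of degree at most $n_j$, where $n_j\geq1$, and let $\lambda_j\to\infty$. For almost every $v\in[0,1]^D$, we have $|R_j(v)|\geq\lambda_j^{-n_j}\|R_j\|$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Let $R$ have degree at most $n$. Expanding in Chebyshev polynomials gives $\|R\|\leq C_D^n\sup_{[0,1]^D}|R|$. The Remez inequality of Brudnyi and Ganzburg \cite{BrG} states that $\sup_{[0,1]^D}|R|\leq(4D/|F|)^n\sup_F|R|$ for every $F\subset[0,1]^D$ of measure $|F|>0$. Hence the set where the $j$-th inequality fails has measure at most $4DC_D/\lambda_j$. The set where it fails for all large $j$ is therefore null.
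\end{proof}

Let $Q_{A,k}(p,q)$ be the restriction of $P_{A,k}$ to standard noises.

\begin{lemma}\label{lem:extract}
Let $\mathcal A$ be a family of finite non-empty sets. Suppose that
\begin{equation}\label{eq:hyp}
\sup_{A\in\mathcal A,\ k\geq0}|Q_{A,k}(b,1-b)|^{1/(k+|A|)}<\infty
\end{equation}
for a set of biases $b$ of positive measure. Then there are $C\geq1$ and $\delta\in(0,1)$ with the following property. If $A\in\mathcal A$, and if the coefficient of $p^N$ in \eqref{eq:births} is the same polynomial $f(r)$ for all large $s$, then $|f(r)|\leq C^{N+|A|}$ for all complex $r$ with $|r-1|\leq\delta$.
\end{lemma}

\begin{proof}
We first show that $\|Q_{A,k}\|\leq C_0^{k+|A|}$ for some $C_0\geq1$. Otherwise there are $A_j$, $k_j$ and $\lambda_j\to\infty$ with $\|Q_{A_j,k_j}\|\geq\lambda_j^{2n_j}$, where $n_j=k_j+|A_j|$. By Lemma \ref{lem:ae} and homogeneity, for almost every $b$ we get $|Q_{A_j,k_j}(b,1-b)|\geq(\lambda_j/2)^{n_j}$ infinitely often. This contradicts the assumption.

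The series $\sum_kQ_{A,k}$ is therefore holomorphic and bounded by $2C_0^{|A|}$ for $|p|,|q|<1/(2C_0)$. After the substitution \eqref{eq:r}, the same holds for $|p|,|r-1|\leq\delta$, where $\delta$ depends only on $C_0$. By Proposition \ref{prop:stat}, each of its Taylor coefficients in $(p,1-r)$ agrees with that of $m_A^{(s)}$ for large $s$. Its coefficient of $p^N$ is thus $f(r)$, and Cauchy's inequality gives $|f(r)|\leq2C_0^{|A|}\delta^{-N}$.
\end{proof}

\section{Divergence of the expansion of the density}\label{sec:density}

\subsection{Toom's rule with general noise}

We look for a subspace of noises, and coordinates on it, in which no cancellation can occur.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Write patterns in the order center, east, north. Consider the noises
\begin{equation}\label{eq:sub}
\pi_{000}=p,\qquad\pi_{100}=\pi_{010}=a,\qquad\pi_{110}=\beta-2a,
\end{equation}
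with the other four entries equal to zero. For $p=0$ the empty configuration is absorbing. By translation invariance, the coefficient of $p$ in the density of $X^{(s)}$ at time $0$ is therefore the expected number of occupied points at times $0,\dots,s-1$, for the process with $p=0$ started from the single site $(0,0)$.

Since $\pi_{001}=0$, this process stays in one row, where it is a Domany--Kinzel automaton \cite{DK}. If $\eta$ and $\eta'$ are two successive states of this row and $B\subset\Z$ is finite, then
\begin{equation}\label{eq:dual}
\mathbb E\Big[\prod_{x\in B}\eta'_x\ \Big|\ \eta\Big]=\prod_{x\in B}\big(a\eta_x+a\eta_{x+1}+(1-\beta)\eta_x\eta_{x+1}\big).
\end{equation}
Expand the product using $\eta_x^2=\eta_x$, and iterate down to time $0$. The coefficient of $p$ takes the form
\[
\sum_{n,V}N_{n,V}\,a^n(1-\beta)^V,
\]
where the $N_{n,V}$ are non-negative integers. They count the sequences of choices in \eqref{eq:dual} that lead from a singleton to $\{0\}$ in fewer than $s$ steps.

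We claim that $N_{2m,m^2}\geq1$ when $s>2m$. Start from $\{-m\}$, and choose the third term at every site during $m$ steps. This leads to $\{-m,\dots,0\}$ and uses the third term $m(m+1)/2$ times. During the next $m$ steps, choose the second term at the leftmost site, the first term at the rightmost site, and the third term elsewhere. Each of these steps removes the leftmost site, and together they use the third term $m(m-1)/2$ times. This proves the claim.

All contributions to the coefficient of $p\,a^{2m}\beta^j$ have the sign $(-1)^j$. Its modulus is thus at least $\binom{m^2}{j}$ for all $s>2m$. Take $j=\lceil m\log m\rceil$ and $k=1+2m+j$. The substitution \eqref{eq:sub} multiplies the norm of a polynomial of degree $k$ by at most $3^k$, so
\[
\log\|P_k\|\geq j\log(m^2/j)-k\log3=(1-o(1))\,k\log k\qquad\text{as }m\to\infty.
\]
We conclude by applying Lemma \ref{lem:ae} along this sequence, with $\log k$ in the role of $\lambda_j$.
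\end{proof}

\subsection{Rules that never occupy an empty site}

Here the signs are not controlled. We use instead that an integer polynomial of high degree with moderate coefficients must be large just outside the unit disc, in the spirit of the P\'olya--Carlson theorem.

\begin{proof}[Proof of Theorem \ref{thm:freezing}]
Let $A$ be the origin at time $0$. Fix $N\geq2$ and put $D=N(N-1)/2$. The map $\Phi$ adds no site, and since $\varphi$ is an eroder it removes at least one site from any finite non-empty configuration. Let $S$ be a finite set of births, let $\eta_t$ be the configuration of $Y^S$ at time $t$, and let $t_1<t_2<\cdots$ be the times at which it is non-empty. Then
\begin{equation}\label{eq:loss}
|\Phi\eta_{t_j}|\leq|S|-j.
\end{equation}
In particular, an occupied path of $N+1$ points requires $N+1$ births. The coefficient $f_N(r)$ of $p^N$ in \eqref{eq:births} is therefore the same for all $s\geq N$. Taking $s=N$, we have $|\Lambda|=O(N^{d+1})$ and
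\[
f_N=\sum_{S\subset\Lambda,\ |S|\leq N}(-1)^{N-|S|}\binom{|\Lambda|-|S|}{N-|S|}h_S.
\]

\emph{The degree of $f_N$.} Call \emph{trials} the points at times $t\leq0$ where $\varphi$ returns $1$ in $Y^S$. Deaths at other points have no effect, so the degree of $h_S$ is at most the number of trials. By \eqref{eq:loss} this number is at most $D$. Equality forces $S$ to consist of $N$ births at time $1-N$, with exactly one site lost at each step.

In that case, number the sites $x_1,\dots,x_N$ in their order of disappearance, and count steps from the time of birth. Without deaths, the configuration at step $j$ is $\{x_{j+1},\dots,x_N\}$. Now allow deaths, and suppose that $x_{j+1}$ is occupied at step $j\geq1$. Then $x_j$ is occupied at step $j-1$. Indeed, otherwise the configuration at step $j-1$ would be contained in $\{x_{j+1},\dots,x_N\}$, from which $\Phi$ removes $x_{j+1}$. By induction, $x_N$ is occupied at time $0$ if and only if no trial carries a death. So $h_S=r^D$ if $x_N=0$, and $h_S=0$ otherwise.

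The first case occurs for the births at $0,y,\dots,(N-1)y$. Hence $f_N$ has degree $D$, and its leading coefficient is at least $1$.

\emph{The norm of $f_N$.} Call a death \emph{effective} if it changes the state of its point. There are at most $N$ effective deaths, and they are located at trials. The set of effective deaths determines the evolution, and each possible set has a probability of the form $(1-r)^jr^i$ with $j\leq N$. Thus $\|h_S\|\leq(2(D+1))^N$, and
\[
\|f_N\|\leq(2|\Lambda|)^N(2(D+1))^N\leq e^{C_1N\log N}
\]
for some constant $C_1$.

\emph{Conclusion.} Suppose that the radius of convergence is positive for a set of biases of positive measure. Then Lemma \ref{lem:extract} gives $|f_N(r)|\leq C^{N+1}$ for $|r-1|\leq\delta$. Apply Lemma \ref{lem:two} to the polynomial $g(w)=w^Df_N(1/w)$, with $I=[(1+\delta)^{-1},(1+\delta/2)^{-1}]$. We get
\[
1\leq|g(0)|\leq e^{C_1N\log N}\big(C^{N+1}(1+\delta/2)^{-D}\big)^\theta,
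\]
which is false for large $N$.
\end{proof}

\section{The case of Toom's rule with standard noise}\label{sec:standard}

Space-time points are now written $(x,y,t)$. We call $x$ the \emph{column} and $y$ the \emph{row}, and we use the construction with births and deaths.

\subsection{Space-time correlations for every bias}

Fix $b\in(0,1]$. Let $\Proba_n$ be the law of the marks conditioned on having births at the $4n$ points $(x,0,-n)$, $0\leq x<4n$. Without other errors, these births leave at time $0$ the segment $[0,3n)$ of row $0$ and nothing else. Define
\[
B_n=\begin{cases}\{X_{x,0,0}=1\text{ for all }0\leq x<3n\}&\text{if }b<1,\\
\{X_{x,-1,0}=0\text{ for all }0\leq x<3n\}&\text{if }b=1.\end{cases}
\]
Thus $B_n$ is certain at $\eps=0$. The next lemma says that at small positive noise it has an arbitrarily large exponential cost.

\begin{lemma}\label{lem:cost}
For every $\zeta>0$ and every sufficiently small $\lambda>0$, there is $n\geq1$ such that $\Proba_n(B_n)\leq\zeta^n$ for all $\eps\in[\lambda,2\lambda]$.
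\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:process}]
Assume \eqref{eq:analytic}, with $C\geq1$ and $\delta\leq1$. Let $F_n$ be the intersection of $B_n$ with the events
\[
\{X_{x,0,-n-1}=0\text{ for }0\leq x\leq4n\}\quad\text{and}\quad\{X_{x,0,-n}=1\text{ for }0\leq x<4n\}.
\]
It involves at most $12n$ points. By inclusion--exclusion, $\Proba(F_n)$ extends holomorphically to $\{|\eps|<\delta\}$ with modulus at most $(2C)^{12n}$.

On $F_n$, the majority rule returns $0$ at the points $(x,0,-n)$, $0\leq x<4n$, so these points carry births. Therefore
\[
g_n(\eps):=(b\eps)^{-4n}\,\Proba(F_n)=\Proba_n(F_n)\leq\Proba_n(B_n).
\]
Fix $n$ and let $\eps\to0$. With probability tending to $1$, the process vanishes at time $-n-1$ on the cone of the points involved, and this cone contains no later mark apart from the $4n$ births. Hence $g_n(\eps)\to1$. So $g_n$ is holomorphic in $\{|\eps|<\delta\}$ with $g_n(0)=1$. By the maximum principle it is bounded by $C_2^n$, where $C_2=(2C)^{12}(b\delta)^{-4}$.

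Let $\theta$ be given by Lemma \ref{lem:two} for $I=[1/3,2/3]$, and choose $\zeta$ with $C_2\zeta^\theta<1$. Take $\lambda<\delta/3$ and $n$ as in Lemma \ref{lem:cost}. Lemma \ref{lem:two} applied to $w\mapsto g_n(3\lambda w)$ gives $1\leq(C_2\zeta^\theta)^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
If $b=1$ there are no deaths. Under $\Proba_n$, the segment $[0,3n)$ of row $0$ is then occupied from time $-n$ to time $0$, and a birth just below it survives until time $0$. So $\Proba_n(B_n)\leq(1-\lambda)^{3n^2}$, which suffices. From now on let $b<1$.

\emph{Points that can be repaired.} Let $E$ consist of the births in rows $y\geq1$, together with the point $(x,1,t-1)$ for each birth $(x,0,t)$ with $t>-n$. Points belong to $E$ independently, with probability at most $2\eps\leq4\lambda$. The set $E$ is independent of the deaths and is unaffected by the conditioning. The rows $y\geq1$ evolve autonomously, so $X\leq Y^E$ on them. Identify row $0$ with the $(x,t)$-plane and put
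\[
H=\{(x,t):Y^E_{x,1,t-1}=1\}.
\]
A point $(x,t)\notin H$ has two properties.
\begin{itemize}
\item[(a)] If $t>-n$ and the point is occupied in $X$, then it carries no death, and both $(x,t-1)$ and $(x+1,t-1)$ are occupied. Indeed, it carries no birth and its northern predecessor is empty.
\item[(b)] At least one of $(x,t-1)$ and $(x+1,t-1)$ lies outside $H$. This is the majority rule for $Y^E$.
\end{itemize}
By (a), on $B_n$, a path of $n$ points of row $0$ which starts in $[0,3n)\times\{0\}$ and avoids $H$ carries no death. We now construct many disjoint such paths.

\emph{Steering the paths.} Let $n=Mw$, with $M$ even and $w\geq3$. The coordinate $u=2x+t$ changes by $\pm1$ at each step of a path in row $0$. For $0\leq j<M$, let
\[
I_j=[3jw,3jw+w)\times\{0\},\qquad\Gamma_j=\{6jw-w\leq u<6jw+3w\}.
\]
The corridors $\Gamma_j$ are disjoint. Start at the first point of $I_j\setminus H$, if there is one, and let $u_0$ be its coordinate. When $u\neq u_0$, step towards $u_0$ unless this step leads into $H$. In that case take the other step, and call it \emph{forced}. When $u=u_0$, take any step that avoids $H$, according to a fixed rule. By (b), this path avoids $H$. Call $j$ \emph{good} if the path exists and its first $n$ points satisfy $|u-u_0|<w$, and \emph{bad} otherwise.

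The paths of good indices are disjoint and depend only on $H$. Since $r\leq1-q\leq e^{-(1-b)\lambda}$, we get
\begin{equation}\label{eq:split}
\Proba_n(B_n)\leq e^{-(1-b)\lambda Mn/2}+\Proba(\text{at least $M/2$ indices are bad}).
\end{equation}

\emph{Bad indices.} To each bad index $j$ we attach a set $W_j\subset H\cap\Gamma_j$. If $I_j\subset H$, let $W_j=I_j$. Otherwise, consider the last visit to $u_0$ before $|u-u_0|$ first reaches $w$, and the $w$ steps following this visit. More than half of these steps move away from $u_0$, and all such steps except the first are forced. Let $W_j$ be the set of points of $H$ that forced them.

In both cases $w/3\leq|W_j|\leq w$, and the points of $W_j$ have distinct columns or distinct times. There are at most $1+nw2^w$ possibilities for $W_j$.

A ball of radius $R\geq1$ meets at most $R/w+2$ corridors and contains at most $\min(w,3R)$ points of each $W_j$. The union of $M/2$ sets $W_j$ is thus $7$-thin, and it has at least $n/6$ points. Put $\gamma=2(8K\lambda)^{1/(14K)}$, which is less than $1$ for small $\lambda$. By Lemma \ref{lem:thin}, the last term of \eqref{eq:split} is at most
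\[
2^M(1+nw2^w)^{M/2}\gamma^{n/6}.
\]
Choose $M$ so that $e^{-(1-b)\lambda M/2}\leq\gamma^{1/6}$, and then $w$ so that $2^M(1+nw2^w)^{M/2}\leq2^n$. We obtain $\Proba_n(B_n)\leq(4\gamma^{1/6})^n$. Since $\gamma\to0$ as $\lambda\to0$, the lemma follows.
\end{proof}

\subsection{The invariant measure for almost every bias}

At a single time we cannot ask that a segment was born long ago. We use instead a set $A$ whose cheapest production requires it.

We pass to the coordinates $z=(z_1,z_2,z_3)=(x,-t-x-y,y)$. The predecessors of $z$ become $z+e_1$, $z+e_2$ and $z+e_3$. The column is $z_1$ and the row is $z_3$. We call $z_2$ the \emph{diagonal} and $z_1+z_2+z_3=-t$ the \emph{depth}. An occupied point without a birth has two occupied predecessors, and for each $i$ one of them differs from $z+e_i$. So, for a finite set of births, with or without deaths:
\begin{equation}\label{eq:plane}
\text{from any occupied point and for any $i$, an occupied path with constant $z_i$ leads to a birth.}
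\end{equation}
Note also that if $S$ produces $B$, then so do the births that can be reached from $B$ by paths occupied in $Y^S$.

Given a finite set $S$ of births, call a birth \emph{regular} if it is the only birth in its column and the only birth in its diagonal. Call a point $z$ \emph{tame}, with \emph{age} $a\geq0$, if
\[
z+ie_1+(a-i)e_2\ \text{ is a regular birth for every }0\leq i\leq a.
\]
The column of a tame point contains a unique birth, namely $z+ae_2$. Its diagonal contains a unique birth, namely $z+ae_1$. Both are in the row of $z$. In particular, the age is well defined, and
\begin{equation}\label{eq:rows}
\text{two tame points with the same column, or with the same diagonal, lie in the same row.}
\end{equation}

\begin{lemma}\label{lem:tame}
Let $B$ be a finite set of points of depth $0$ which contains $n$ consecutive points of a row. Let $S$ be minimal for inclusion among the sets producing $B$, and write $|S|=n+\Delta$. Then:
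\begin{itemize}
\item[(i)] $\Delta\geq0$, and every birth has depth at most $\Delta$;
\item[(ii)] at most $4\Delta(\Delta+1)$ columns contain a point of $B$ that is not tame.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the classical shrinking triangles \cite{Toom,GR}. A \emph{triangle} at depth $h$ is the set of points $z\geq c$ of depth $h$, for some $c\in\Z^3$. Its \emph{size} $h+1-c_1-c_2-c_3\geq1$ is the number of columns that it meets. For a finite configuration $\eta$ at depth $h$, let $\sigma(\eta)$ be the least total size of a cover by triangles.

Take an optimal cover with as few triangles as possible. Suppose that two of them, with corners $c$ and $c'$, contain distinct predecessors $z+e_i$ and $z+e_j$ of one point. Then $c\vee c'\leq z+e_i+e_j$, so the coordinates of $c\vee c'$ sum to at most $h+1$. The triangle with corner $c\wedge c'=c+c'-c\vee c'$ covers both, and its size is at most the sum of their sizes. This contradicts the choice of the cover.

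Hence every point $z$ of $\Phi\eta$ has two predecessors in one triangle, which implies $z\geq c$. The same corners therefore give a cover of $\Phi\eta$, with each size reduced by one. So $\sigma(\Phi\eta)\leq\sigma(\eta)-1$ when $\eta$ is non-empty, while a birth increases $\sigma$ by at most $1$.

By minimality, each birth is reached from $B$ by an occupied path. If one has depth $T$, the configuration is non-empty at depths $1,\dots,T$. At depth $0$ we then have $n\leq\sigma\leq|S|-T$, which gives (i).

(ii) By \eqref{eq:plane}, at least $n$ columns contain a birth, so at most $2\Delta$ births share their column with another one. The same holds for diagonals. Thus at most $4\Delta$ births are irregular.

We claim that a point $z$ with two tame predecessors is tame. By \eqref{eq:rows}, these predecessors are $z+e_1$ and $z+e_2$. Let $a$ and $a'$ be their ages. If $a\geq1$, then $z+ae_1+e_2$ and $z+a'e_1+e_2$ are regular births in the same diagonal, so $a=a'$. If $a'\geq1$, the same argument with columns gives $a=a'$. So $a=a'$ in all cases, and $z$ is tame with age $a+1$.

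Regular births are tame. By the claim, an occupied point that is not tame is either an irregular birth or has an occupied predecessor that is not tame. So a path leads from it to an irregular birth. By (i), a non-tame point of $B$ lies in one of $\Delta+1$ columns determined by that birth.
\end{proof}

For an integer $\ell\geq2$, put $G=\ell^3$ and $L=\ell^4$. In the original coordinates, let $A_\ell$ be the following set of sites at time $0$:
\[
A_\ell=\big([0,L)\times\{0\}\big)\ \cup\ \bigcup_{i=0}^{\ell-1}\big([iG,iG+\ell)\times\{-1\}\big).
\]
It is a long segment with $\ell$ short pieces attached below it, and $|A_\ell|\leq2L$. Let $N$ be the least number of births producing $A_\ell$. Then
\begin{equation}\label{eq:N}
L\leq N\leq L+2\ell.
\end{equation}
The lower bound follows from \eqref{eq:plane}. For the upper bound, put births at time $-\ell$ on $[0,L+\ell)\times\{0\}$ and at the right end of each short piece. Below an occupied segment, an occupied site survives and spreads westward at speed one, so these births produce $A_\ell$.

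\begin{lemma}\label{lem:old}
For $\ell$ large, if $S$ produces $A_\ell$ and $|S|=N$, then $h_S(r)\leq r^{L\sqrt\ell/18}$ for all $r\in[0,1]$.
\end{lemma}

\begin{proof}
Say that a column $x\in[0,L)$ is tame, with age $a(x)$, if its point $z$ of row $0$ and depth $0$ is. Suppose that this point is occupied in the presence of deaths. By \eqref{eq:plane}, an occupied path within the column leads from $z$ to the unique birth $z+a(x)e_2$. The row cannot decrease along a path, so this path consists of the points $z+je_2$. Those with $0\leq j<a(x)$ carry no birth, and therefore no death. Hence
\begin{equation}\label{eq:ages}
h_S(r)\leq r^{\sum a(x)},
\end{equation}
where the sum runs over the tame columns. It remains to show that many tame columns are old.

Let $\tau=\lfloor\sqrt\ell/6\rfloor$. For $0\leq i<\ell$, let $G+d_i$ be the number of births in the \emph{block} of columns $[iG,(i+1)G)$. Each of these columns contains a birth, so $d_i\geq0$, and $\sum_id_i\leq2\ell$ by \eqref{eq:N}. Call the block \emph{young} if it contains a tame column $x\geq iG+2\ell$ with $a(x)\leq\tau$.

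Consider a young block and such a column $x$. Let $B$ be the part of $A_\ell$ in the columns $[iG,x-\tau)$. It contains $n=x-\tau-iG$ consecutive points of row $0$, and the whole $i$-th short piece. A path from $B$ can reach column $x$ only at a depth larger than $\tau$. By \eqref{eq:plane}, this column has no occupied point at such a depth. So $B$ is produced by the births in the columns $[iG,x)$, of which there are at most $n+\tau+d_i$.

Apply Lemma \ref{lem:tame} to a minimal subset of these births that produces $B$. Its excess satisfies $\Delta\leq\tau+d_i$. By \eqref{eq:rows}, each of the $\ell$ columns of the short piece contains a point of $B$ that is not tame for this subset. Hence $\ell\leq4\Delta(\Delta+1)\leq8\Delta^2$. This gives $\Delta\geq\sqrt\ell/3$, and so $d_i\geq\sqrt\ell/6$.

There are therefore at most $12\sqrt\ell$ young blocks, which is at most $\ell/2$ for large $\ell$. By Lemma \ref{lem:tame} applied to $S$ and $A_\ell$, at most $8\ell(2\ell+1)$ columns of $[0,L)$ are not tame. The number of tame columns of age at least $\tau+1\geq\sqrt\ell/6$ is thus at least
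\[
\frac\ell2(G-2\ell)-8\ell(2\ell+1)\geq\frac L3
\]
for large $\ell$. We conclude with \eqref{eq:ages}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Suppose that the invariant measure is analytic at zero noise for a set of biases that is not null. For such a bias, the numbers $Q_{A,k}(b,1-b)$ are the Taylor coefficients of $m_A$. By Cauchy's inequality, \eqref{eq:hyp} holds for the family of the sets $A_\ell$. Let $C$ and $\delta$ be given by Lemma \ref{lem:extract}.

By Lemma \ref{lem:tame}(i) and \eqref{eq:N}, a set of $N$ births producing $A_\ell$ lies in the cone of $A_\ell$ at depth at most $2\ell$. This region has at most $24L\ell^2$ points. As $L\leq N\leq2L$, the number of such sets is at most $(24e\ell^2)^{2L}$. By minimality of $N$, for every $s>2\ell$ the coefficient of $p^N$ in \eqref{eq:births} is
\[
f(r)=\sum_{|S|=N,\ S\text{ produces }A_\ell}h_S(r).
\]
We have $f(1)\geq1$. Lemma \ref{lem:extract} gives $|f(r)|\leq C^{4L}$ for $|r-1|\leq\delta$. Apply Lemma \ref{lem:two} to $w\mapsto f(1-\delta w)$ with $I=[1/3,2/3]$, and bound $f$ on this interval by Lemma \ref{lem:old}. After taking $L$-th roots, we find
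\[
1\leq C^4\Big((24e\ell^2)^2\,(1-\delta/3)^{\sqrt\ell/18}\Big)^\theta.
\]
The right-hand side tends to $0$ as $\ell\to\infty$, a contradiction.
\end{proof}

\end{document}
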